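\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{claim}{Claim}[proposition]
\newtheorem{case}{Case}[proposition]

\newcommand{\sS}{\mathbf{S}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\hB}{\widehat{\mathfrak{B}}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\sing}{sing}
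\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\title{On quadro-quadric birational transformations\\
of a projective space into a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Staglian\`o proved that the base locus of a special birational transformation
of type $(2,2)$ from $\PP^n$ onto a smooth quadric is a hyperplane section of a
Severi variety. We give a short proof which treats all dimensions at once and
uses neither classification theorems nor the theory of secant defective
varieties. The same argument shows that:
\begin{itemize}
\item every transformation of type $(2,2)$ onto a smooth quadric, special or
not, extends to a quadro-quadric Cremona transformation, as Staglian\`o
conjectured;
\item the theorem holds for mildly singular hypersurfaces too, and these are
then necessarily quadrics.
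\end{itemize}
\end{abstract}

\section*{Introduction}

Let $\varphi:\PP^n\dashrightarrow\PP^N$ be a rational map of complex projective
spaces which is birational onto its image. It is \emph{of type $(2,2)$}, or
\emph{quadro-quadric}, if both $\varphi$ and $\varphi^{-1}$ can be given by
quadratic forms and neither by linear forms. It is \emph{special} if its base
scheme $\B$ is smooth and connected.

For $N=n$, L.~Ein and N.~Shepherd-Barron \cite[Theorem~2.6]{ESB} identified the
base loci of special quadro-quadric transformations with the \emph{Severi
varieties}. These are the smooth irreducible nondegenerate varieties
$Y\subset\PP^m$ such that
\[
\Sec(Y)\neq\PP^m \qquad\text{and}\qquad m=\tfrac32\dim(Y)+2 .
\]
By a theorem of F.~L.~Zak \cite[IV, Theorem~4.7]{Zak}, they are
$\nu_2(\PP^2)\subset\PP^5$, $\PP^2\times\PP^2\subset\PP^8$,
$\GG(1,5)\subset\PP^{14}$ and $E_6\subset\PP^{26}$.

\subsection*{The case of a quadric}

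Our subject is the first of the main results of G.~Staglian\`o's thesis
\cite[Theorem~5.19]{thesis}, also published in \cite{Sta}.

\begin{maintheorem}[Staglian\`o]
Let $n\geq3$ and let $\varphi:\PP^n\dashrightarrow\Q\subset\PP^{n+1}$ be a
special birational transformation of type $(2,2)$ onto a smooth quadric. Then
$\B$ is a hyperplane section of a Severi variety.
\end{maintheorem}

The original proof reduces to $n\in\{4,7,13,25\}$ by means of F.~Russo's
Divisibility Theorem \cite{Rus}. It then draws on the classifications of
conic-connected, del Pezzo and Mukai varieties. The value $n=25$ requires a
further study of entry loci and tangential projections, followed by the two
theorems quoted above.

A.~Alzati and J.~C.~Sierra \cite[\S3]{AS} obtained the result within a
classification for a larger class of images. They study the lines through a
general point and combine ideas of Zak and Russo. Q.~Li \cite[Theorem~1.1]{Li}
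excluded smooth hypersurfaces of higher degree as images, quoting \cite{Sta} for
the quadric.

A different route is proposed in \cite[Appendix~A]{thesis}. There it is
conjectured that $\varphi$, even when not special, is the restriction to a
hyperplane of a quadro-quadric Cremona transformation of $\PP^{n+1}$. It is also
shown that the conjecture would shorten the proof, although the resulting
arguments still rest on the theory of quadratic entry loci.

\subsection*{The present proof}

We follow this last route, in two steps.
\begin{itemize}
\item We prove the conjecture. Off the quadric, the polynomials defining
$\varphi\circ\varphi^{-1}$ differ from a multiple of the identity by an error
term. One differentiation determines the shape of this term, and the Cremona
transformation can be read off from it.
\item We check that the base scheme of the Cremona transformation satisfies the
definition of a Severi variety. Its dimension and its smoothness both come from
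a single matrix identity, equation (\ref{eq:key}).
\end{itemize}
Besides linear algebra, we use only textbook facts: Bertini's theorem, Zariski's
Main Theorem, and the invariance of the cohomology of a line bundle under a
blow-up with smooth centre. None of the results mentioned above is used.

Some ideas are borrowed. The candidate for the inverse Cremona transformation,
obtained by adjoining the equation of $\Q$ to the quadrics defining
$\varphi^{-1}$, is Staglian\`o's (see also the examples in \cite[\S3]{Sta2}). So
is the remark that the extended base scheme has at most finitely many singular
points. The bilinear form $T$ of Lemma~\ref{lem:identities} is due to L.~Pirio
and F.~Russo \cite[\S3.2]{PR}, and the second step is modelled on standard
computations in Jordan theory (see Remark~\ref{rem:jordan}).

\subsection*{Organization of the paper}

Section~\ref{sec:notation} fixes the notation. Sections~\ref{sec:lifting} and
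\ref{sec:severi} contain the two steps, and complete the proof of the Main
Theorem. Section~\ref{sec:hypersurfaces} is a complement on other hypersurfaces.

\section{Notation and general results}\label{sec:notation}

We work over $\CC$. Put $V=\CC^{n+1}$ and $W=\CC^{n+2}$, with coordinate vectors
$x$ and $y$, so that $\PP^n=\PP(V)$ and $\PP^{n+1}=\PP(W)$. A \emph{quadratic
map} is a map of vector spaces whose components are quadratic forms.

\begin{assumption}\label{ass:base}
In all that follows, $n\geq3$ and
$\varphi:\PP^n\dashrightarrow\sS\subset\PP^{n+1}$ is a birational transformation
of type $(2,2)$ onto a normal hypersurface $\sS=\{q=0\}$ of degree
$\Delta\geq2$. The quadratic maps $f:V\to W$ and $g:W\to V$ represent $\varphi$
and $\varphi^{-1}$; in particular the components of $f$ have no common factor.
We consider the schemes $\B=\{f=0\}$ and $\B'=\{g=q=0\}$, and put $r=\dim(\B)$.
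\end{assumption}

Let $\pi:X\to\PP^n$ be a composition of blow-ups with smooth centres such that
$\pi'=\varphi\circ\pi:X\to\sS$ is a morphism. If $\varphi$ is special we take
$X=\Bl_\B(\PP^n)$; otherwise $X$ is provided by Hironaka's theorem. Let $H$ and
$H'$ be the pull-backs of the hyperplane classes by $\pi$ and $\pi'$. By
Zariski's Main Theorem, $H^0(X,kH)$ is the space of forms of degree $k$ in $x$,
and $H^0(X,kH')$ is the space of forms of degree $k$ in $y$ modulo $q$. Moreover
$H^1(X,H)=H^1(\PP^n,\O(1))=0$.

On $X$ the vector $f(x)$ is proportional to $y$, and $g(y)$ is proportional to
$x$. Since neither $x$ nor $y$ vanishes at any point of $X$, we can write
\begin{equation}\label{eq:ee}
f(x)=e\,y,\qquad g(y)=e'\,x,
\end{equation}
with nonzero sections $e\in H^0(X,2H-H')$ and $e'\in H^0(X,2H'-H)$. Let $E$ and
$E'$ be their divisors of zeros. They are the scheme-theoretic preimages of $\B$
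and $\B'$, and vanishing on them is always meant scheme-theoretically.

\begin{lemma}\label{lem:general}
The following hold.
\begin{enumerate}
\item\label{it:nondeg} The scheme $\B$ lies in no hyperplane. In particular it
is not empty.
\item\label{it:quadrics} A quadratic form in $y$ which vanishes on $E'$ is,
modulo $q$, a linear combination of the components of $g$.
\item\label{it:linear} Every section of $\O_{E'}(H')$ is the restriction of a
linear form in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:nondeg}) A hyperplane containing $\B$ gives a nonzero section $\sigma$
of $H-E\sim H'-H$. The components of $\sigma x$ are then linear forms in $y$
which define $\varphi^{-1}$, contrary to the hypothesis on the type.

(\ref{it:quadrics}) On $X$, such a form is the product of $e'$ and a section of
$2H'-E'\sim H$, that is, a linear form in $x$. Now use (\ref{eq:ee}).

(\ref{it:linear}) Since $H'-E'\sim H-H'$, it suffices to prove that
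$H^1(X,H-H')=0$. By Bertini's theorem a general $D\in|H'|$ is smooth and
irreducible, and $\pi$ maps it birationally onto a component of a quadric. Thus
$\pi(D)$ is a hyperplane or a quadric of rank at least $3$, and in both cases it
is normal. By Zariski's Main Theorem, the sections of $\O_D(H)$ come from
$\pi(D)$, hence from linear forms in $x$. So the first arrow of the exact
sequence
\[
H^0(X,H)\longrightarrow H^0(D,\O_D(H))\longrightarrow H^1(X,H-H')
\longrightarrow H^1(X,H)=0
\]
is surjective, and the vanishing follows.
\end{proof}

\section{Lifting to a Cremona transformation}\label{sec:lifting}

By (\ref{eq:ee}) we have $f(g(y))=e\,e'^2\,y$ on $X$. The nonzero section
$e\,e'^2$ of $3H'$ is given by a cubic form $M_0(y)$, which vanishes on $E'$ and
is not a multiple of $q$. We therefore have a polynomial identity
\begin{equation}\label{eq:error}
f(g(y))=M_0(y)\,y+q(y)\,h(y),
\end{equation}
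where $h:W\to W$ is homogeneous of degree $4-\Delta$ (and $h=0$ if $\Delta>4$).

Differentiate (\ref{eq:error}) with respect to $y_j$ and restrict the result to
$E'$. As $f$ is quadratic, the derivative of the left side has components in the
ideal generated by those of $g$. Since $g$, $q$ and $M_0$ vanish on $E'$, what
remains is
\begin{equation}\label{eq:derivative}
\frac{\partial q}{\partial y_j}\,h(y)=-\frac{\partial M_0}{\partial y_j}\,y
\qquad\text{on }E',\text{ for every }j.
\end{equation}

\begin{definition}\label{def:lifting}
Let $\Delta=2$. Put $U=V\oplus\CC$ and $G=(g,q):W\to U$. A \emph{lifting} of
$\varphi$ is a quadratic map $F:U\to W$ such that $F|_V=f$ and
\begin{equation}\label{eq:FG}
F(G(y))=M(y)\,y
\end{equation}
for some nonzero cubic form $M$.
\end{definition}

As $\dim(U)=\dim(W)$, the maps $F$ and $G$ then define mutually inverse Cremona
transformations. The components of $F$ have no common factor, because those of
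$f$ have none, so the type is $(2,2)$. Hence the next result proves
\cite[Conjecture~A.2]{thesis}.

\begin{theorem}\label{thm:lifting}
If $\sS$ is a smooth quadric, then $\varphi$ has a lifting.
\end{theorem}

\begin{proof}
The partial derivatives of $q$ have no common zero on $E'$. So
(\ref{eq:derivative}) shows that, locally on $E'$, the vector $h(y)$ is a
multiple of $y$. The multiplier is unique, because locally some coordinate of
$y$ is invertible. Thus
\begin{equation}\label{eq:proportional}
h(y)=s\,y\quad\text{on }E',\qquad\text{with } s\in H^0(E',\O_{E'}(H')).
\end{equation}
By Lemma~\ref{lem:general}(\ref{it:linear}), $s$ is the restriction of a linear
form $\ell(y)$. The components of $h(y)-\ell(y)y$ are quadratic forms vanishing
on $E'$. By Lemma~\ref{lem:general}(\ref{it:quadrics}), there are a linear map
$L:V\to W$ and a vector $c\in W$ such that
\[
h(y)=\ell(y)\,y-L(g(y))-q(y)\,c .
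\]
Substituting this in (\ref{eq:error}), we find
\[
f(g(y))+q(y)\,L(g(y))+q(y)^2c=\bigl(M_0(y)+q(y)\ell(y)\bigr)\,y .
\]
The cubic $M=M_0+q\ell$ is nonzero, since $q$ does not divide $M_0$. Therefore
$F(x,t)=f(x)+t\,L(x)+t^2c$ is a lifting.
\end{proof}

\section{The base locus of the lifting}\label{sec:severi}

In this section $\Delta=2$ and $F$ is a lifting of $\varphi$; the quadric $\sS$
need not be smooth. Let $\hB\subset\PP(U)$ and $C\subset U\setminus\{0\}$ be the
schemes defined by $F=0$. Since $F|_V=f$, we have
\begin{equation}\label{eq:section}
\B=\hB\cap\PP(V)\quad\text{as schemes.}
\end{equation}
We write $dF_z:U\to W$ for the differential of $F$ at $z\in U$. Thus
$dF_z(u)=F(z+u)-F(z)-F(u)$ is bilinear and symmetric in $z$ and $u$. The same
applies to $f$, $G$ and $q$.

The map $y\mapsto M(y)y$ is dominant, hence so is $G$ by (\ref{eq:FG}). For
$z=G(y)$ we have $G(F(z))=M(y)^2z$. It follows that
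\begin{equation}\label{eq:GF}
G(F(z))=N(z)\,z
\end{equation}
for all $z\in U$, where $N$ is a nonzero cubic form. Applying $F$ to both sides
gives $M(F(z))=N(z)^2$. Moreover (\ref{eq:GF}) shows that, locally on
$U\setminus\{0\}$, the form $N$ lies in the square of the ideal of $C$. Hence
\begin{equation}\label{eq:double}
N\text{ and its partial derivatives vanish on the scheme }C.
\end{equation}

\begin{lemma}\label{lem:identities}
There is a bilinear form $T:U\times W\to\CC$ with the following properties.
\begin{enumerate}
\item\label{it:generic} For all $z\in U$ we have $T(z,F(z))=3N(z)$ and
$\tr(dF_z\circ dG_{F(z)})=(n+5)N(z)$.
\item\label{it:trace} For all $z\in C$ and $w\in W$ we have
$\tr(dF_z\circ dG_w)=\rk(dF_z)\,T(z,w)$.
\item\label{it:flows} For $u\in U$ and $w\in W$, define the linear map
$A_{u,w}:U\to U$ by
\[
A_{u,w}(z)=dG_w(dF_z(u))-T(z,w)\,u .
\]
Then the group $\{\exp(tA_{u,w}):t\in\CC\}$ preserves the scheme $\hB$ and each
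of its irreducible components.
\end{enumerate}
\end{lemma}

\begin{proof}
For the form $T$, compare \cite[\S3.2]{PR}. Differentiating (\ref{eq:FG}) at the
point $y=F(z)$ in the direction $w$, we get
\[
N(z)\,dF_z(dG_{F(z)}(w))=N(z)^2\,w+dM_{F(z)}(w)\,F(z).
\]
The components of $F$ have no common factor, so $N(z)$ divides $dM_{F(z)}(w)$.
The latter has degree $4$ in $z$ and degree $1$ in $w$. Hence
$dM_{F(z)}(w)=N(z)\,T(z,w)$ with $T$ bilinear, and
\begin{equation}\label{eq:first}
dF_z(dG_{F(z)}(w))=N(z)\,w+T(z,w)\,F(z).
\end{equation}
By Euler's formula, $N(z)\,T(z,F(z))=3M(F(z))=3N(z)^2$. The trace of
(\ref{eq:first}), as a linear map of $w$, is therefore $(n+2)N(z)+3N(z)$. This
proves (\ref{it:generic}).

Now write the left side of (\ref{eq:first}) as $dF_z(dG_w(F(z)))$ and
differentiate with respect to $z$ in the direction $u$:
\[
dF_u(dG_w(F(z)))+dF_z(dG_w(dF_z(u)))
=dN_z(u)\,w+T(u,w)\,F(z)+T(z,w)\,dF_z(u).
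\]
Both $F(z)$ and $dN_z$ vanish on $C$, by (\ref{eq:double}). We are left with
\begin{equation}\label{eq:key}
dF_z\circ dG_w\circ dF_z=T(z,w)\,dF_z\qquad\text{on the scheme }C.
\end{equation}

For $z\in C$, the endomorphism $dF_z\circ dG_w$ maps $W$ into the image of
$dF_z$. By (\ref{eq:key}) it acts on this image as the scalar $T(z,w)$, which
gives (\ref{it:trace}).

Finally, the derivative of $F$ along the linear vector field $A_{u,w}$ is
$dF_z(A_{u,w}(z))$, and this vanishes on the scheme $C$ by (\ref{eq:key}). So
the vector field, viewed as a derivation, preserves the ideal sheaf of $C$. It
then preserves each graded piece of the saturated ideal of $\hB$, and so does
its exponential. Being connected, the group cannot permute the components of
$\hB$. This proves (\ref{it:flows}).
\end{proof}

\begin{theorem}\label{thm:severi}
If $\varphi$ is special, then $\hB\subset\PP(U)=\PP^{n+1}$ is a Severi variety.
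\end{theorem}

\begin{proof}
We study $\hB$ first near the hyperplane $\PP(V)$ and then away from it.

\begin{claim}\label{cl:near}
$\hB$ has a nondegenerate irreducible component $Y\supset\B$ of dimension $r+1$.
In a neighbourhood of $\B$, the scheme $\hB$ is smooth and equal to $Y$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $\B$ is an irreducible component of $\hB$. Then the groups of
Lemma~\ref{lem:identities}(\ref{it:flows}) preserve its linear span, which is
$\PP(V)$ by Lemma~\ref{lem:general}(\ref{it:nondeg}). So for all $x\in V$ and
$w\in W$ the last coordinate of $A_{x,w}(x)\in V\oplus\CC$ is zero. Since
$G=(g,q)$, this coordinate is
\[
dq_w(df_x(x))=2\,dq_{f(x)}(w).
\]
Thus $\sS$ would be singular at its general point, which is absurd.

Hence $\B$ is strictly contained in an irreducible component $Y$ of $\hB$. By
(\ref{eq:section}), $Y$ is not contained in $\PP(V)$ and meets it in $\B$. So
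$Y$ spans $\PP(U)$ and has dimension $r+1$. Since $\B$ is smooth,
(\ref{eq:section}) also shows that the Zariski tangent space of $\hB$ at any
point of $\B$ has dimension at most $r+1$. The claim follows.
\end{proof}

\begin{claim}\label{cl:dimension}
We have $n+1=\frac32\dim(Y)+2$, and
\begin{equation}\label{eq:trace}
\tr(dF_z\circ dG_w)=(n-r)\,T(z,w)\qquad\text{for all }z\in U,\ w\in W.
\end{equation}
\end{claim}

\begin{proof}[Proof of the Claim]
At a general point $[z]\in Y$ the scheme $\hB$ is smooth of codimension $n-r$,
so $\rk(dF_z)=n-r$. For such $z$, equation (\ref{eq:trace}) is
Lemma~\ref{lem:identities}(\ref{it:trace}). These vectors span $U$ and both
sides are linear in $z$, so (\ref{eq:trace}) holds for all $z$. Taking $w=F(z)$
and using Lemma~\ref{lem:identities}(\ref{it:generic}), we obtain $n+5=3(n-r)$.
This is the same as $n+1=\frac32(r+1)+2$.
\end{proof}

\begin{claim}\label{cl:smooth}
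$\hB$ is smooth and equal to $Y$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\Sigma$ be the union of the singular locus of the scheme $\hB$ and of its
irreducible components other than $Y$. By Claim~\ref{cl:near}, this closed set
misses the hyperplane $\PP(V)$, so it is finite. The connected groups of
Lemma~\ref{lem:identities}(\ref{it:flows}) preserve $\Sigma$, and hence fix each
of its points. Suppose that there is a point $[z]\in\Sigma$. Then
\begin{equation}\label{eq:fixed}
dG_w(dF_z(u))-T(z,w)\,u\in\CC z\qquad\text{for all }u\in U,\ w\in W.
\end{equation}

\begin{case}[$T(z,w)\neq0$ for some $w$]
Comparing (\ref{eq:trace}) with Lemma~\ref{lem:identities}(\ref{it:trace}), we
get $\rk(dF_z)=n-r$. So $\ker(dF_z)$ has dimension $r+2\geq2$. But
(\ref{eq:fixed}) gives $\ker(dF_z)\subseteq\CC z$, a contradiction.
\end{case}

\begin{case}[$T(z,w)=0$ for all $w$]
As $G$ is dominant, $dG_w$ is invertible for general $w$. By (\ref{eq:fixed}) we
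then have $\rk(dF_z)\leq1$, so $\ker(dF_z)$ contains a hyperplane
$\{\lambda=0\}$ of $U$. For $u$ in this hyperplane we have $F(u+z)=F(u)$, and
(\ref{eq:GF}) gives
\[
N(u+z)\,(u+z)=N(u)\,u .
\]
If $u\notin\CC z$, this forces $N(u)=0$. Hence $N=\lambda p$ for a nonzero
quadratic form $p$. Now $N$ is singular along $Y$ by (\ref{eq:double}), while
$\lambda$ does not vanish identically on $Y$. So $p$ is singular along $Y$. This
is impossible, because the singular locus of a quadric is a proper linear
subspace and $Y$ is nondegenerate.
\end{case}

Therefore $\Sigma$ is empty.
\end{proof}

By (\ref{eq:double}), the restriction of the cubic $N$ to a line through two
distinct points of $Y$ has two double zeros, so it vanishes identically. Thus
$\Sec(Y)\subseteq\{N=0\}\neq\PP^{n+1}$. Together with the three claims, this
says that $\hB=Y$ is a Severi variety.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
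By Theorem~\ref{thm:lifting}, $\varphi$ has a lifting. Its base scheme $\hB$ is
a Severi variety by Theorem~\ref{thm:severi}, and $\B$ is a hyperplane section
of $\hB$ by (\ref{eq:section}).
\end{proof}

\begin{remark}\label{rem:jordan}
By \cite{PR}, in suitable coordinates $F$ is the adjoint map of a Jordan algebra
of rank three. In that language $A_{u,w}(z)=T(u,w)z-\{u,w,z\}$, where the braces
denote the Jordan triple product. So the $A_{u,w}$ are, up to sign and scalar
maps, the inner derivations of the associated Jordan pair, and
(\ref{eq:key}) reflects the Peirce decomposition \cite{Loos}. This suggested
Lemma~\ref{lem:identities}, but plays no part in its proof. The differentials of
the Cremona transformation were also used by P.-E.~Chaput \cite{Cha} to show
that Severi varieties are homogeneous.
\end{remark}

\section{Transformations of type $(2,2)$ into other hypersurfaces}
\label{sec:hypersurfaces}

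The smoothness of the quadric was used only to pass from (\ref{eq:derivative})
to (\ref{eq:proportional}). For special transformations, much less is needed.

\begin{theorem}\label{thm:hypersurfaces}
Let $\varphi$ be as in Assumption~\ref{ass:base} and special. Suppose that $\B'$
has codimension at least $2$ in $\sS$ and contains a smooth point of $\sS$. Then
$\Delta=2$, and $\B$ is a hyperplane section of a Severi variety.
\end{theorem}

\begin{proof}
We first show that $E'$ is integral, following
\cite[Propositions~1.3 and 2.1]{ESB}. All its components are contracted by
$\pi'$. Suppose that there are two of them, $E_1$ and $E_2$. Since
$\Pic(X)=\ZZ H\oplus\ZZ E$, there is a nontrivial relation
$aH'+a_1E_1+a_2E_2\sim0$. Intersecting with $H'^{\,n-1}$ gives $a=0$. So
$a_1E_1+a_2E_2$ is the divisor of a nonconstant rational function. This function
has no divisor of poles on the normal projective variety $\sS$, which is absurd.
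Hence $E'$ is irreducible. It is also reduced, because its class $3H-2E$ is
primitive.

By hypothesis, the general point of $E'$ lies over a smooth point of $\sS$. By
(\ref{eq:derivative}), the forms $h_iy_k-h_ky_i$ vanish at that point, and hence
on all of $E'$. Thus $h(y)=s\,y$ on $E'$, for a section $s$ of
$\O_{E'}((3-\Delta)H')$.

\begin{case}[$\Delta=2$]
We have just obtained (\ref{eq:proportional}). The rest of the proof of
Theorem~\ref{thm:lifting} gives a lifting, and Theorem~\ref{thm:severi} applies.
\end{case}

\begin{case}[$\Delta\geq3$]
No nonzero linear form in $y$ vanishes on $E'$. Indeed, it would give a nonzero
section of $H'-E'\sim H-H'$, hence an injection of $H^0(X,H')\simeq\CC^{n+2}$
into $H^0(X,H)\simeq\CC^{n+1}$.

If $\Delta=3$, then $s$ is constant and $h$ is linear, so $h(y)=s\,y$ on all of
$W$. If $\Delta\geq4$, then $h$ is constant, so the linear forms
$h_iy_k-h_ky_i$ are zero and $h=0$. In either case (\ref{eq:error}) becomes
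$f(g(y))=M(y)\,y$, with $M\equiv M_0\not\equiv0$ modulo $q$. The right side is a
dominant map $W\to W$, whereas the left side factors through the smaller space
$V$. So this case does not occur.
\end{case}

This proves the theorem.
\end{proof}

\begin{remark}
The standing hypotheses of \cite[Assumption~5.1]{thesis} are that $\varphi$ is
special, that $\sS$ is factorial, and that $\B'$ and $\sing(\sS)$ have different
supports. They imply those of Theorem~\ref{thm:hypersurfaces}. Indeed,
$\Pic(\sS)$ is generated by $\O_\sS(1)$, as for any hypersurface of dimension at
least three \cite[XII, Corollaire~3.7]{SGA2}. So a divisor contained in $\B'$
could be cancelled from $g$, lowering its degree. Furthermore $X$ is the graph
of $\varphi$, so $\pi'$ is an isomorphism over $\sS\setminus\B'$ and
$\sing(\sS)\subseteq\B'$ as sets.

Consequently none of the numerical possibilities listed in \cite{thesis} for
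transformations of type $(2,2)$ into a cubic, a quartic (\S5.6) or a quintic
(last appendix) occurs. For smooth $\sS$ this is Li's result
\cite[Theorem~1.1]{Li}. Some condition on the singularities is necessary:
\cite[Example~5.18]{thesis} is a special transformation of type $(2,2)$ onto a
quartic which is singular along the whole of $\B'$.
\end{remark}

\begin{thebibliography}{SGA2}

\bibitem[AS15]{AS} A.~Alzati and J.~C.~Sierra, \emph{Quadro-quadric special
birational transformations of projective spaces}, Int. Math. Res. Not. IMRN
(2015), no.~1, 55--77; arXiv:1302.5004.

\bibitem[Cha02]{Cha} P.-E.~Chaput, \emph{Severi varieties}, Math. Z.
\textbf{240} (2002), 451--459; arXiv:math/0102042.

\bibitem[ESB89]{ESB} L.~Ein and N.~Shepherd-Barron, \emph{Some special Cremona
transformations}, Amer. J. Math. \textbf{111} (1989), 783--800.

\bibitem[Li15]{Li} Q.~Li, \emph{Quadro-quadric special birational
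transformations from projective spaces to smooth complete intersections},
arXiv:1503.03385.

\bibitem[Loo75]{Loos} O.~Loos, \emph{Jordan pairs}, Lecture Notes in Math.,
vol.~460, Springer, 1975.

\bibitem[PR11]{PR} L.~Pirio and F.~Russo, \emph{Extremal varieties 3-rationally
connected by cubics, quadro-quadric Cremona transformations and rank 3 Jordan
algebras}, arXiv:1109.3573.

\bibitem[Rus09]{Rus} F.~Russo, \emph{Varieties with quadratic entry locus, I},
Math. Ann. \textbf{344} (2009), 597--617.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)},
North-Holland, 1968.

\bibitem[Sta12]{Sta} G.~Staglian\`o, \emph{On special quadratic birational
transformations of a projective space into a hypersurface}, Rend. Circ. Mat.
Palermo \textbf{61} (2012), 403--429; arXiv:1203.5417.

\bibitem[Sta13]{thesis} G.~Staglian\`o, \emph{On special quadratic birational
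transformations of a projective space}, Ph.D. thesis, Universit\`a di Catania,
2012; arXiv:1302.5579.

\bibitem[Sta14]{Sta2} G.~Staglian\`o, \emph{Examples of special quadratic
birational transformations into complete intersections of quadrics},
arXiv:1411.1227.

\bibitem[Zak93]{Zak} F.~L.~Zak, \emph{Tangents and secants of algebraic
varieties}, Transl. Math. Monogr., vol.~127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
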